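\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\heta}{\hat{\eta}}
\newcommand{\Msph}{M_{\mathrm{sph}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}

\title[Diffraction of self-similar point processes]{A short proof of the diffraction bound for self-similar point processes}
\author{Claude}
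\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roca Gonz\'alez bounded the diffraction of a self-similar point process near the origin in terms of its substitution matrix, and deduced that many planar substitution tilings are hyperuniform. We give a short proof of this bound, in all dimensions and for all weights. The square root of the diffraction mass of a ball is a seminorm in the weights. The triangle inequality compares these seminorms at consecutive scales, and a telescoping sum finishes the proof. No densities, cocycles or Lyapunov subspaces are needed. For diagonalizable substitution matrices the argument also removes the loss of $\varepsilon$ in the exponent, up to a logarithmic factor in one borderline case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperuniformity}

The subject of this note is the size of density fluctuations in point processes that come from substitution rules.

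Following Torquato and Stillinger \cite{TS}, a stationary random measure $\Phi$ on $\R^d$ is called \emph{hyperuniform} if $\Var\Phi(B_R)=o(R^d)$ as $R\to\infty$, where $B_R$ is the closed ball of radius $R$ about $0$. For substitution tilings of the line, O\u{g}uz, Socolar, Steinhardt and Torquato \cite{OSST} predicted the size of the fluctuations from the substitution matrix, and Baake and Grimm \cite{BG} confirmed the prediction for several families. Roca Gonz\'alez \cite{RG,thesis} then proved a general theorem, which covers the Penrose, chair and Godr\`eche--Lan\c{c}on--Billard tilings among others. Our purpose is to prove that theorem by elementary means.

\subsubsection{Self-similar point processes and substitution rules}

A \emph{substitution rule} consists of a number $\lambda>1$ and finite sets $\Delta_{kj}\subset\R^d$ for $1\le j,k\le\ell$. It acts on $\ell$-tuples of measures by
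\[
(\varrho\bPhi)_k=\sum_{j=1}^{\ell}\sum_{x\in\Delta_{kj}}T_xD_\lambda\Phi_j ,
\]
where $T_x$ is translation by $x$ and $D_\lambda$ is dilation by $\lambda$. Its \emph{substitution matrix} $M$ has entries $M_{kj}=\#\Delta_{kj}$. As in \cite[Section 6]{RG}, we assume throughout that $M$ is primitive with Perron--Frobenius eigenvalue $\lambda^d$. We write $\Sigma=\Spec M\setminus\{\lambda^d\}$, and $E_\mu$ for the generalized eigenspace of $M$ belonging to $\mu$.

\begin{definition}\label{def:ss}
A stationary, locally square-integrable random vector measure $\bPhi=(\Phi_1,\dots,\Phi_\ell)$ is \emph{self-similar} if the tuples $\varrho\bPhi$ and $\bPhi$ have the same law. It is a \emph{self-similar point process} if in addition its components are point processes.
\end{definition}

For weights $w\in\C^\ell$ we put $\Phi_w=\sum_j\overline{w}_j\Phi_j$. The hyperuniformity criterion reads as follows.

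\begin{introtheorem}[{\cite[Corollary 6.2]{RG}}]\label{thm:A}
Let $\bPhi$ be an ergodic self-similar point process in dimension $d\le2$, and let $w\in\C^\ell$. If every $\mu\in\Sigma$ with $w\notin E_\mu^\perp$ satisfies $|\mu|<\lambda^{d/2}$, then $\Phi_w$ is hyperuniform.
\end{introtheorem}

\subsubsection{Diffraction}

Theorem~\ref{thm:A} comes from an estimate for the diffraction measure $\heta_w$ of $\Phi_w$, whose definition is recalled in \eqref{eq:diff}. With the conventions $\log0=\max\emptyset=-\infty$, set
\begin{align*}
\beta_\parallel(w)&=d-\max\{\log_\lambda|\mu| : \mu\in\Sigma,\ w\notin E_\mu^\perp\},\\
\beta_\perp(w)&=d+1-\max\{\log_\lambda|\mu| : \mu\in\Sigma,\ w\in E_\mu^\perp\},\\
\beta(w)&=\min\{\beta_\parallel(w),\beta_\perp(w)\}\in(0,\infty].
\end{align*}
The main theorem of \cite{RG} is the following.

\begin{introtheorem}[{\cite[Theorem 6.1]{RG}}]\label{thm:B}
Let $\bPhi$ be self-similar, in any dimension, and let $w\in\C^\ell$. For every $\alpha<\beta(w)$,
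\[
\heta_w(B_r\setminus\{0\})=O(r^{2\alpha})\qquad\text{as }r\to0 .
\]
If $\bPhi$ is ergodic, then $\heta_w(\{0\})=0$, so the same bound holds for $\heta_w(B_r)$.
\end{introtheorem}

In the notation of \cite{RG} the conclusion is $\heta_w(B_r)\lessapprox r^{2\beta(w)}$. We have made explicit two conventions on which the proof in \cite{RG} also relies: self-similarity concerns the joint law, and an atom at $0$ has to be excluded. Remark~\ref{rem:conventions} shows that both are necessary.

\subsubsection{Renormalisation}

The proof in \cite{RG} works frequency by frequency. It constructs a density for the diffraction matrix with respect to a dilation invariant measure, and follows this density along each sequence $\lambda^{-n}\xi$ by means of a matrix cocycle. Most of the effort goes into an Oseledets-type theorem for this cocycle, uniform in $\xi$ and with rates for the angles between subspaces, which is proved with exterior powers.

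We work with whole balls instead. The functions
\[
p_n(w)=\heta_w(B_{\lambda^{-n}}\setminus\{0\})^{1/2}
\]
are seminorms on $\C^\ell$. A translation by a bounded vector changes a wave of frequency at most $\lambda^{-n}$ by a relative amount $O(\lambda^{-n})$. Up to such an error, the displacements in the rule can therefore be ignored:
\[
p_{n+1}(w)=p_n(\lambda^{-d}M^\top w)+O\Bigl(\lambda^{-n}\|w\|\sum_jp_n(e_j)\Bigr).
\]
This is Lemma~\ref{lem:renorm}. It involves a single constant matrix, and Theorem~\ref{thm:B} follows by summing it over $n$. The main term accounts for $\beta_\parallel$, and the factor $\lambda^{-n}$ in the error accounts for the extra $1$ in $\beta_\perp$.

The whole proof of Theorem~\ref{thm:B} consists of Lemmas~\ref{lem:dense}, \ref{lem:seminorm} and \ref{lem:renorm} and Section~\ref{sec:proof}. It uses no result of \cite{RG}. The cocycle theorem of that paper is bypassed, and we do not reprove it.

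\subsubsection{Related work}

Theorems~\ref{thm:A} and \ref{thm:B}, including the form of the exponent, are due to Roca Gonz\'alez. We know of no earlier proof of Theorem~\ref{thm:B} other than that of \cite{RG,thesis}. Lemma~\ref{lem:renorm} is a coarse, integrated form of the exact renormalisation relation of Baake, G\"ahler and Ma\~nibo \cite{BGM}, although we prove it directly. The observation that local finiteness of the diffraction rules out the Perron--Frobenius exponent appears in \cite{BG} for Bragg peaks, and again in \cite{RG}. Here it takes the form $p_n\to0$.

Bufetov and Solomyak \cite[Section 6]{BS} and Emme \cite{Emme} also study spectral measures at zero through $L^2$ norms of rescaled test functions. Using expansions of ergodic integrals, they obtain exact asymptotics for tilings with a dominant real second eigenvalue larger than $\lambda^{d-1}$. Finally, we sum the contracting directions from $0$ and the neutral direction from infinity. This is a classical device for perturbed linear difference equations, see Benzaid and Lutz \cite{BL}. Our contribution is to apply it to the seminorms $p_n$.

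\section{Preliminaries}

The Euclidean norm is $\|\cdot\|$, the standard basis of $\C^\ell$ is $e_1,\dots,e_\ell$, and $\langle\cdot,\cdot\rangle$ is the standard inner product, linear in its first argument. We abbreviate $B_r^\times=B_r\setminus\{0\}$.

Let $C_c$ be the space of compactly supported continuous functions $\R^d\to\C$. For $f\in C_c$ we write $T_xf=f(\cdot-x)$ and $\hat f(\xi)=\int f(y)e^{-2\pi i\langle y,\xi\rangle}\,dy$. On measures, $T_x$ and $D_\lambda$ are the push-forwards under $y\mapsto y+x$ and $y\mapsto\lambda y$.

For a square-integrable complex random variable $X$, let $\sigma(X)=(\Var X)^{1/2}=\|X-\mathbb{E}X\|_{L^2}$. This is a seminorm.

\section{Diffraction of random vector measures}

Let $\bPhi$ be a stationary random $\C^\ell$-valued measure that is locally square-integrable, meaning that $\mathbb{E}\|\bPhi(f)\|^2<\infty$ for $f\in C_c$. The \emph{diffraction}, or Bartlett spectral measure, of $\Phi_w$ is by definition the positive Radon measure $\heta_w$ with
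\begin{equation}\label{eq:diff}
\sigma(\Phi_w(f))=\|\hat f\|_{L^2(\heta_w)}\qquad(f\in C_c).
\end{equation}

\subsection{Diffraction as a seminorm}

The two lemmas of this subsection are standard. The first allows us to replace $\hat f$ by an indicator function in inequalities derived from \eqref{eq:diff}.

\begin{lemma}\label{lem:dense}
Let $\nu$ be a positive Radon measure on $\R^d$ such that $\hat f\in L^2(\nu)$ for all $f\in C_c$. Then these functions $\hat f$ are dense in $L^2(\nu)$.
\end{lemma}

\begin{proof}
Let $h\in L^2(\nu)$ be orthogonal to all of them. Testing against the translates of $f$ shows that the finite measure $\hat f\,\overline h\,\nu$ has Fourier transform zero. Hence $\hat f\,\overline h=0$ almost everywhere. By rescaling a function with nonzero integral, we can choose $\hat f$ without zeros in any given ball. So $h=0$.
\end{proof}

\begin{lemma}\label{lem:seminorm}
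\leavevmode
\begin{enumerate}
\item[(i)] For every bounded Borel set $S$, the map $w\mapsto\heta_w(S)^{1/2}$ is a seminorm on $\C^\ell$.
\item[(ii)] If $\bPhi$ is ergodic, then $\heta_w(\{0\})=0$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:diff}, the map $w\mapsto\|\hat f\|_{L^2(\heta_w)}$ is a seminorm for each $f\in C_c$. Each instance of a seminorm axiom involves at most three of the measures $\heta_w$. Let $\nu$ be their sum, and let $\hat f\to\one_S$ in $L^2(\nu)$.

(ii) Fix $f\in C_c$ with integral $1$, and let $f_R$ be the average of $T_xf$ over $x\in B_R$. Then $\hat f_R(0)=1$, so $\heta_w(\{0\})\le\Var\Phi_w(f_R)$. The right side tends to $0$ as $R\to\infty$ by the mean ergodic theorem.
\end{proof}

\subsection{Hyperuniformity}

The next lemma is part of the spectral criterion of Bj\"orklund and Hartnick \cite{BH}. It is needed only to pass from Theorem~\ref{thm:B} to Theorem~\ref{thm:A}.

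\begin{lemma}\label{lem:BH}
Suppose that the $\Phi_j$ are point processes, $w\in\R^\ell$ and $0<\gamma<1$. If $\heta_w(B_r)=O(r^{d+\gamma})$ as $r\to0$, then $\Var\Phi_w(B_R)=O(R^{d-\gamma})$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We use two general facts on stationary, locally square-integrable signed random measures \cite[Section 2.2]{BH}: identity \eqref{eq:diff} extends to bounded Borel functions of bounded support, and $\heta_w(B_r)=O(r^d)$ as $r\to\infty$. By the second, the assumed bound holds uniformly for all $r>0$. The usual Bessel estimate gives $|\widehat{\one_{B_R}}(\xi)|^2=O\bigl(R^{2d}(1+R\|\xi\|)^{-d-1}\bigr)$. Cutting $\R^d$ at the radii $2^k/R$, we get
\[
\Var\Phi_w(B_R)=O\Bigl(R^{2d}\sum_{k\ge0}2^{-k(d+1)}(2^k/R)^{d+\gamma}\Bigr)=O(R^{d-\gamma}).\qedhere
\]
\end{proof}

\section{Self-similarity and a renormalisation inequality}

From now on $\bPhi$ is self-similar. For integers $n\ge0$ put
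\[
p_n(w)=\heta_w(B^\times_{\lambda^{-n}})^{1/2},\qquad t_n=\sum_{j=1}^\ell p_n(e_j),\qquad L=\lambda^{-d}M^\top .
\]
By Lemma~\ref{lem:seminorm}, each $p_n$ is a seminorm, so $p_n(w)\le t_n\|w\|$. The punctured balls have finite measure and decrease to the empty set. Hence $p_n(w)$ and $t_n$ decrease to $0$ as $n\to\infty$.

\begin{lemma}\label{lem:renorm}
Let $C=2\pi\sum_{j,k}\sum_{x\in\Delta_{kj}}\|x\|$. For all $w\in\C^\ell$ and $n\ge0$,
\[
|p_{n+1}(w)-p_n(Lw)|\le C\lambda^{-n}t_n\|w\| .
\]
\end{lemma}

\begin{proof}
Let $g\in C_c$ and $f(y)=\lambda^{-d}g(y/\lambda)$. Then $(T_xD_\lambda\Phi_j)(f)=\lambda^{-d}\Phi_j(T_{-x/\lambda}g)$. Since $(Lw)_j=\lambda^{-d}\sum_k\#\Delta_{kj}\,w_k$, it follows that
\begin{equation}\label{eq:split}
(\varrho\bPhi)_w(f)=\Phi_{Lw}(g)+\lambda^{-d}\sum_{j,k}\sum_{x\in\Delta_{kj}}\overline{w}_k\,\Phi_j(T_{-x/\lambda}g-g).
\end{equation}
By self-similarity the left side has the same law as $\Phi_w(f)$. As $\hat f(\xi)=\hat g(\lambda\xi)$, its standard deviation is $\|\hat g\|_{L^2(D_\lambda\heta_w)}$. The Fourier transform of $T_{-x/\lambda}g-g$ is $m_x\hat g$, where
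\[
m_x(\xi)=e^{2\pi i\langle x,\xi\rangle/\lambda}-1,\qquad |m_x(\xi)|\le\min\{2,\,2\pi\|x\|\|\xi\|\}.
\]
The triangle inequality for $\sigma$, applied to \eqref{eq:split}, therefore gives
\[
\Bigl|\,\|\hat g\|_{L^2(D_\lambda\heta_w)}-\|\hat g\|_{L^2(\heta_{Lw})}\Bigr|
\le\|w\|\sum_{j,k}\sum_{x\in\Delta_{kj}}\|m_x\hat g\|_{L^2(\heta_{e_j})}.
\]
Both sides are continuous functions of $\hat g\in L^2(\nu)$, where $\nu=D_\lambda\heta_w+\heta_{Lw}+\sum_j\heta_{e_j}$. By Lemma~\ref{lem:dense} we may replace $\hat g$ by the indicator function of $B^\times_{\lambda^{-n}}$. The left side becomes $|p_{n+1}(w)-p_n(Lw)|$, and each norm in the sum is at most $2\pi\|x\|\lambda^{-n}t_n$.
\end{proof}

\section{Main argument}

\subsection{Statement}

We first write the exponent multiplicatively. Put
\[
a(w)=\lambda^{-d}\max\{|\mu|:\mu\in\Sigma,\ w\notin E_\mu^\perp\},\qquad
b=\lambda^{-d}\max\{|\mu|:\mu\in\Sigma\},
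\]
where an empty maximum is now $0$. Then $a(w)\le b<1$, and
\begin{equation}\label{eq:beta}
\lambda^{-\beta(w)}=\max\{a(w),\,b/\lambda\}.
\end{equation}
Indeed, on either side an eigenvalue $\mu\in\Sigma$ contributes $\lambda^{-d}|\mu|$ to the maximum if $w\notin E_\mu^\perp$, and $\lambda^{-d-1}|\mu|$ otherwise.

\begin{theorem}\label{thm:main}
For every $w\in\C^\ell$,
\[
\limsup_{n\to\infty}p_n(w)^{1/n}\le\max\{a(w),\,b/\lambda\}.
\]
\end{theorem}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: splitting the weights.}
By the Perron--Frobenius theorem there is a positive vector $v$ with $Lv=v$, and $E_{\lambda^d}$ is spanned by a positive vector. So we can write
\[
w=cv+u\qquad\text{with }c\in\C,\quad u\perp E_{\lambda^d}.
\]
As an eigenvector of $M^\top$ for $\lambda^d$, the vector $v$ is orthogonal to $E_\mu$ for all $\mu\in\Sigma$. Hence $u\perp E_\mu$ unless $\mu$ is one of the eigenvalues in the definition of $a(w)$. Letting $y$ run through a basis of generalized eigenvectors of $M$ in the identity $\langle y,L^nu\rangle=\lambda^{-dn}\langle M^ny,u\rangle$, we obtain
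\begin{equation}\label{eq:u}
\|L^nu\|=O(s^n)\qquad\text{for every }s>a(w).
\end{equation}

\emph{Step 2: telescoping.}
Let $z\in\C^\ell$ and $0\le m\le n$. Apply Lemma~\ref{lem:renorm} at scale $k$ to the vector $L^{n-1-k}z$, and sum over $m\le k<n$. This gives
\begin{equation}\label{eq:tele}
|p_n(z)-p_m(L^{n-m}z)|\le C\sum_{k=m}^{n-1}\lambda^{-k}t_k\|L^{n-1-k}z\| .
\end{equation}
First take $z=v$ and let $n\to\infty$. Since $Lv=v$, $p_n(v)\to0$ and $t_k\le t_m$ for $k\ge m$, we get
\[
p_m(v)\le\frac{C\|v\|}{1-\lambda^{-1}}\,\lambda^{-m}t_m\qquad(m\ge0).
\]
Next take $z=u$ and $m=0$ in \eqref{eq:tele}, and use $p_0(L^nu)\le t_0\|L^nu\|$. Inserting both bounds into $p_n(w)\le|c|\,p_n(v)+p_n(u)$ yields
\begin{equation}\label{eq:master}
p_n(w)\le K\Bigl(\lambda^{-n}t_n+\|L^nu\|+\sum_{k=0}^{n-1}\lambda^{-k}t_k\|L^{n-1-k}u\|\Bigr),
\end{equation}
with $K$ independent of $n$.

\emph{Step 3: comparing rates.}
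Let $\theta=\limsup_n t_n^{1/n}$. As $t_n$ is bounded, $\theta\le1$. If $s>\max\{a(w),\theta/\lambda\}$, then $\lambda^{-n}t_n$ and $\|L^nu\|$ are both $O(s^n)$, so \eqref{eq:master} gives $p_n(w)=O(ns^n)$. Thus, for every $w$,
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}p_n(w)^{1/n}\le\max\{a(w),\,\theta/\lambda\}.
\end{equation}
Applied to $w=e_1,\dots,e_\ell$, this shows that $\theta\le\max\{b,\theta/\lambda\}$. Since $\lambda>1$ and $\theta$ is finite, we conclude that $\theta\le b$. Substituting this into \eqref{eq:rate} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\alpha<\beta(w)$. By Theorem~\ref{thm:main} and \eqref{eq:beta}, $p_n(w)=O(\lambda^{-\alpha n})$. For $\lambda^{-n-1}<r\le\lambda^{-n}$ this gives $\heta_w(B_r^\times)\le p_n(w)^2=O(r^{2\alpha})$. The assertion about the origin is Lemma~\ref{lem:seminorm}(ii).
\end{proof}

\subsection{Consequences}

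\begin{corollary}\label{cor:hu}
Let $\bPhi$ be an ergodic self-similar point process. If $\beta(w)>d/2$, then $\Phi_w$ is hyperuniform. In particular, Theorem~\ref{thm:A} holds.
\end{corollary}

\begin{proof}
Since $M$ is real, $\overline{E_\mu}=E_{\overline\mu}$, and so $a(\overline w)=a(w)$. Hence $a(\operatorname{Re}w)$ and $a(\operatorname{Im}w)$ are at most $a(w)$. By \eqref{eq:beta} and the triangle inequality for $\sigma$, we may assume that $w$ is real. Theorem~\ref{thm:B} gives $\heta_w(B_r)=O(r^{d+\gamma})$ for some $\gamma\in(0,1)$, and Lemma~\ref{lem:BH} applies.

Under the hypotheses of Theorem~\ref{thm:A} we have $a(w)<\lambda^{-d/2}$ and $b/\lambda<\lambda^{-1}\le\lambda^{-d/2}$. So $\beta(w)>d/2$ by \eqref{eq:beta}.
\end{proof}

Inequality \eqref{eq:master} also yields an endpoint version of Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:endpoint}
Suppose that $M$ is diagonalizable and $\beta(w)<\infty$. Then, as $r\to0$,
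\[
\heta_w(B_r^\times)=
\begin{cases}
O(r^{2\beta(w)})&\text{if }\beta_\parallel(w)\ne\beta_\perp(w),\\
O\bigl(r^{2\beta(w)}\log^2(1/r)\bigr)&\text{if }\beta_\parallel(w)=\beta_\perp(w).
\end{cases}
\]
\end{corollary}

\begin{proof}
Here $b>0$, and for all weights \eqref{eq:u} improves to $\|L^nu\|=O(a(w)^n)$, with $0^0=1$. Since $\theta\le b$, we have $\lambda^{-k}t_k=O(s^k)$ for some $s<b$. Applying \eqref{eq:master} to $e_1,\dots,e_\ell$ then gives $t_n=O(b^n)$. Applying it once more, now to $w$, gives
\[
p_n(w)=O\Bigl((b/\lambda)^n+a(w)^n+\sum_{k=0}^{n-1}(b/\lambda)^ka(w)^{n-1-k}\Bigr).
\]
This is always $O(n\lambda^{-\beta(w)n})$, and it is $O(\lambda^{-\beta(w)n})$ unless $a(w)=b/\lambda$. In that exceptional case $a(w)<b$, so $b$ is attained at an eigenvalue with $w\in E_\mu^\perp$, and hence $\beta_\parallel(w)=\beta_\perp(w)$.
\end{proof}

\begin{remark}\label{rem:conventions}
Theorem~\ref{thm:B} fails without either of the two conventions mentioned after its statement.

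(i) In \cite{RG} the equality in law of Definition~\ref{def:ss} is displayed one component at a time, but it is applied to covariances between components, so the joint law is meant. Equality of the marginals would not suffice. Take the Thue--Morse rule, with $d=1$, $\lambda=2$, $\Delta_{11}=\Delta_{22}=\{0\}$ and $\Delta_{12}=\Delta_{21}=\{1\}$, for which $\beta(w)=\infty$. If $\Phi_1,\Phi_2$ are independent Poisson processes of intensity $1$, then each component of $\varrho\bPhi$ is again Poisson of intensity $1$. Yet $\heta_{e_1}$ is Lebesgue measure.

(ii) In \cite{RG} the absence of an atom at $0$ is quoted from \cite{BH}, where it is proved for ergodic processes. It can fail otherwise. Replace a self-similar point process of total intensity $\iota>0$ by the empty configuration with probability $1/2$. The result is still self-similar, and its diffraction for the weights $(1,\dots,1)^\top$ has mass at least $\iota^2/4$ at $0$. The process associated with a primitive stone substitution rule, which is the one used in the applications in \cite{RG}, is ergodic.
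\end{remark}

\section{Examples}

We indicate how the applications in \cite[Section 8]{RG} are recovered. In this section $\bPhi$ is an ergodic self-similar point process.

\subsection{One-dimensional rules with two colors}

Let $d=1$ and $\ell=2$, and let $\mu$ be the second eigenvalue of $M$. If $\mu=0$, as for Thue--Morse, then $\heta_w(B_r)$ decays faster than every power of $r$ by Theorem~\ref{thm:B}. If $\mu\neq0$, then exactly one of $\beta_\parallel(w)$ and $\beta_\perp(w)$ is finite. As $M$ has distinct eigenvalues, Corollary~\ref{cor:endpoint} gives
\[
\heta_w(B_r)=
\begin{cases}
O(r^{4-2\log_\lambda|\mu|})&\text{if }w\perp E_\mu,\\
O(r^{2-2\log_\lambda|\mu|})&\text{otherwise.}
\end{cases}
\]
This is \cite[Corollary 8.1]{RG}, including the endpoint statement for which that paper refers to \cite{thesis}. For the Fibonacci rule the two exponents are $6$ and $4$.

\subsection{Symmetric rules in the plane}

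Suppose that a finite group $G$ permutes the colors and that $M_{gj,gk}=M_{jk}$ for all $g\in G$. This is the case for rules with rotation or reflection symmetry. Then $M$ preserves the space $V\subset\C^\ell$ of $G$-invariant vectors. Its restriction to $V$ is represented by the \emph{spherical substitution matrix} $\Msph$, which counts tiles up to symmetry.

\begin{corollary}[{\cite[Section 8]{RG}}]\label{cor:sym}
Let $d\le2$, and suppose that $|\mu|<\lambda^{d/2}$ for all eigenvalues $\mu\ne\lambda^d$ of $\Msph$. Then $\Phi_w$ is hyperuniform for every $w\in V$.
\end{corollary}

\begin{proof}
Averaging over $G$ is the orthogonal projection $\Pi$ onto $V$, and it commutes with $M$. If $y\in E_\mu$ and $\langle y,w\rangle\ne0$, then $\langle\Pi y,w\rangle\neq0$, so $\Pi y$ is a nonzero element of $E_\mu\cap V$. Thus $w\notin E_\mu^\perp$ forces $\mu\in\Spec\Msph$, and Theorem~\ref{thm:A} applies.
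\end{proof}

\begin{example}
We take the matrices of the following rules from \cite[Section 8]{RG}. For the Penrose rule, $\lambda$ is the golden ratio and $\Spec\Msph=\{\lambda^2,\lambda^{-2}\}$. For the modified Godr\`eche--Lan\c{c}on--Billard rule, $\lambda=(5+\sqrt5)/2$ and $\Spec\Msph=\{(15\pm5\sqrt5)/2\}$. Both are hyperuniform for constant weights by Corollary~\ref{cor:sym}.

For the chair rule, $\lambda=2$ and $M$ is symmetric with eigenvalues $4,2,2,0$. Its Perron--Frobenius eigenvector is $w=(1,1,1,1)^\top$, so $\beta_\parallel(w)=\infty$ and $\beta_\perp(w)=2$. Corollary~\ref{cor:endpoint} gives $\heta_w(B_r)=O(r^4)$, which sharpens the bound $O(r^{4-\varepsilon})$ stated in \cite{RG}.
\end{example}

\end{document}
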